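\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem*{Katok}{Katok's Theorem}
\newtheorem*{Miranda}{Poincar\'e--Miranda Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Rotation set, entropy and dense invariant manifolds]
{\bf Rotation set, entropy and dense invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007 Enrich, Guelman, Larcanch\'e and Liousse showed that positive entropy forces the rotation set of a transitive, irreducible $C^{1+\alpha}$ diffeomorphism of the 2-torus, isotopic to the identity, to have non-empty interior. Here we give a short proof. In a 4-fold covering, one of the two invariant manifolds of a saddle with a transverse homoclinic point has to be dense. The Poincar\'e--Miranda theorem then yields three periodic points whose rotation vectors are not collinear.
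\end{abstract}

\maketitle

\section{Introduction}

\subsection{History.}

All the orbits of an orientation preserving circle homeomorphism turn at the same average speed, the rotation number of Poincar\'e. On the torus $\TT^2=\RR^2/\ZZ^2$, different orbits may drift at different speeds and in different directions. Misiurewicz and Ziemian (\cite{MZ89}) collected these average displacements in a subset of the plane, and a basic problem is to decide when this subset is two-dimensional.

\subsection{Definition of the rotation set.}

Consider a homeomorphism $f$ of $\TT^2$ isotopic to the identity. Any lift $\tilde f\colon\RR^2\to\RR^2$ commutes with the integer translations. Its {\bf rotation set} $\rho(\tilde f)$ consists of all the limits
$$\lim_{i\to\infty}\frac{\tilde f^{n_i}(z_i)-z_i}{n_i},
\qquad z_i\in\RR^2,\quad n_i\to+\infty .$$

\subsection{Some classical properties and results.}

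We need three properties of the rotation set (see \cite{MZ89}).

\begin{enumerate}
\item[(R1)] If $\tilde f^n(z)=z+w$ with $n\geq1$ and $w\in\ZZ^2$, then $w/n\in\rho(\tilde f)$.
\item[(R2)] $\rho(\tilde f^q+u)=q\,\rho(\tilde f)+u$ for $q\in\ZZ$ and $u\in\ZZ^2$.
\item[(R3)] The set $\rho(\tilde f)$ is convex.
\end{enumerate}

We also use the Hartman--Grobman theorem (near a hyperbolic fixed point, a diffeomorphism is topologically conjugate to its differential, see \cite{KH}) and the following form of Brouwer's fixed point theorem (see \cite{Ku}).

\begin{Miranda}
Let $\Phi_1,\Phi_2$ be continuous real functions on a compact rectangle. Suppose that $\Phi_1$ is positive on one vertical side and negative on the other, and that $\Phi_2$ is positive on one horizontal side and negative on the other. Then $\Phi_1$ and $\Phi_2$ have a common zero.
\end{Miranda}

\subsection{The rotation set and the entropy.}

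By a theorem of Llibre and MacKay (\cite{LM91}), the topological entropy of $f$ is positive as soon as $\rho(\tilde f)$ has an interior point. To go in the other direction, one starts from the following result (\cite{Ka80}).

\begin{Katok}
A $C^{1+\alpha}$ diffeomorphism of a closed surface with positive topological entropy has a hyperbolic periodic point $p$ whose stable and unstable manifolds meet transversally at a point other than $p$.
\end{Katok}

\subsection{Statement and remarks.}

A horseshoe lying in an invariant disk contributes a single rotation vector, so positive entropy has to be combined with global conditions. Those of Enrich, Guelman, Larcanch\'e and Liousse (\cite{EGLL}) are the following.

\medskip
\noindent{\bf Definitions.}
\begin{itemize}
\item The map $f$ is {\bf topologically transitive} if it has a dense orbit.
\item A set $K\subset\TT^2$ is {\bf essential} if no disk contains it and $M\setminus P^{-1}(K)$ is disconnected for some finite covering $P\colon M\to\TT^2$.
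\item The map $f$ is {\bf irreducible} if none of its compact invariant sets with empty interior is essential.
\end{itemize}
Disks are topological disks, and covering spaces are connected.

\medskip
Our purpose is to give a short proof of their theorem.

\begin{thm}[\cite{EGLL}]\label{main}
Let $f$ be a diffeomorphism of $\TT^2$ isotopic to the identity. Assume that
\begin{enumerate}[(1)]
\item $f$ is $C^{1+\alpha}$ for some $\alpha>0$;
\item $f$ has positive topological entropy;
\item $f$ is topologically transitive;
\item $f$ is irreducible.
\end{enumerate}
Then $\inte\rho(\tilde f)\neq\emptyset$ for every lift $\tilde f$ of $f$ to $\RR^2$.
\end{thm}

\begin{rem}
Hypotheses (1) and (2) serve only to apply Katok's Theorem. Hypotheses (3) and (4) enter only through Proposition \ref{connected}.
\end{rem}

The proof in \cite{EGLL} first transfers irreducibility, and then transitivity, to the iterates of $f$ and to coverings. Next it builds rectangles with stable and unstable sides, follows their images until they cross each other as in a horseshoe, and extracts invariant compact sets. We keep the beginning and the end of that proof: Katok's Theorem in the 4-fold covering, and the final parity argument. Its middle part is replaced by the observation that \emph{the stable or the unstable manifold of the saddle is dense in the covering}. After that, one arc of this manifold gives a periodic point by solving two scalar equations. We need neither the transitivity of iterates or of lifts, nor the inclination lemma, nor the construction of a horseshoe.

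Several ingredients have precedents. Irreducibility is applied in \cite{EGLL} to the boundary of an orbit closure; we apply it to the boundary of the closure of an invariant manifold. Separating a surface by finitely many homoclinic loops is a device that appears in work of Oliveira (\cite{Ol}). It is well known that topological crossings can replace transverse ones (Burns and Weiss, \cite{BW}) and that the Poincar\'e--Miranda Theorem detects periodic points in such situations (see for instance \cite{PZ}). We prove the case that we need.

Among related results, Addas-Zanata (\cite{AZ}) obtained saddles with dense invariant manifolds for transitive area preserving $C^{1+\alpha}$ diffeomorphisms, \emph{assuming} that the rotation set has interior. Tal (\cite{Ta}) proved that $(0,0)\in\inte\rho(\tilde f)$ if $\tilde f$ is transitive on the whole plane, and Guelman, Koropecki and Tal (\cite{GKT}) proved the converse for transitive $f$. None of these results is used here.

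Section 2 contains the only consequence of irreducibility that we need. In Section 3 we prove Theorem \ref{main}, using two lemmas on invariant manifolds which are established in Section 4. Section 5 indicates where the argument stops in the known counterexamples.

\section{Irreducibility and invariant sets}

We will use repeatedly that \emph{a set containing a dense connected set is connected}.

\begin{prop}\label{connected}
Let $f$ be a topologically transitive and irreducible homeomorphism of $\TT^2$, let $P\colon M\to\TT^2$ be a finite covering, and let $G$ be a homeomorphism of $M$ lifting $f^q$, where $q\neq0$. If $Z\subset M$ is compact, has empty interior and satisfies $G(Z)=Z$, then $M\setminus Z$ is connected.
\end{prop}

\begin{proof}
The set $K=\bigcup_{0\leq i<|q|}f^i(P(Z))$ is compact and $f$-invariant. Since $P$ is a local homeomorphism, $K$ is a finite union of compact sets with empty interior, so its interior is empty. As $Z\subset P^{-1}(K)$, it suffices to find a dense connected subset of $M$ disjoint from $P^{-1}(K)$.

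If no disk contains $K$, then $M\setminus P^{-1}(K)$ is such a set, by irreducibility.

Otherwise $K$ lies in a closed disk $D$. Let $U$ be the component of $\TT^2\setminus K$ containing $\TT^2\setminus D$. The loops in $U$ generate $\pi_1(\TT^2)$, so $P^{-1}(U)$ is connected. The component $f(U)$ contains a non-contractible loop, so it is not contained in $D$, and therefore $f(U)=U$. By transitivity the open set $U$ is dense, and $P^{-1}(U)$ is the required set.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $M=\RR^2/(2\ZZ)^2$ and let $F$ be the diffeomorphism of $M$ induced by $\tilde f$. It is $C^{1+\alpha}$, and its entropy is positive because $f$ is a factor of it. By Katok's Theorem, some iterate $G=F^q$, $q\neq0$, has a fixed saddle $p$ whose stable and unstable manifolds $W^s$ and $W^u$ meet transversally at a point other than $p$. Doubling $q$, we may assume that the eigenvalues at $p$ are $0<\lambda<1<\mu$.

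The Hartman--Grobman theorem identifies an open neighborhood $Q$ of $p$ with the square $(-1,1)^2$ in such a way that $p=(0,0)$ and
\begin{equation}\label{linear}
G(x,y)=(\lambda x,\mu y)\quad\text{whenever $(x,y)$ and $(\lambda x,\mu y)$ are in $Q$.}
\end{equation}
If $X$ and $Y$ denote the horizontal and vertical axes of $Q$, then
$$W^s=\bigcup_{m\geq0}G^{-m}(X),\qquad W^u=\bigcup_{m\geq0}G^{m}(Y),$$
and both unions are increasing. In Section 4 we check the following two facts.

\begin{itemize}
\item There are a compact segment $\sigma\subset X$ and a compact arc $\tau\subset W^u$ containing the endpoints of $\sigma$, such that $\sigma\cup\tau$ disconnects $M$ (Lemma \ref{separate}).
\item At least one of $W^s$ and $W^u$ is dense in $M$ (Lemma \ref{dense}).
\end{itemize}

Replacing $q$ by $-q$ and swapping the coordinates preserves the setting and exchanges $W^s$ with $W^u$. So we assume that \emph{$W^u$ is dense}, and we then choose $\sigma$ and $\tau$.

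\begin{prop}\label{periodic}
For every $v\in\ZZ^2\setminus(2\ZZ)^2$ there exist $z\in M$ and $N\geq1$ such that $G^N(z)=z+v$.
\end{prop}

\begin{proof}
The translation $T(z)=z+v$ is an involution of $M$ commuting with $G$. The curve $T(W^u)$ is dense. It is disjoint from $W^u$, and hence from $\tau$, because it is the unstable manifold of the fixed point $T(p)\neq p$.

\smallskip
\emph{Step 1: an arc of $T(W^u)$ contained in $Q$ has its endpoints on opposite sides of $X$.}

Write $M\setminus(\sigma\cup\tau)=A\sqcup B$ with $A$ and $B$ open and non-empty. By density, we can choose $m\geq0$ so that, with $H=T\circ G^m$, the path
$$\gamma(t)=H(0,t),\qquad -1<t<1,$$
meets both $A$ and $B$. Up to exchanging $A$ and $B$, there is $s$ such that $\gamma(s)\in A$ and $\gamma$ visits $B$ after time $s$. Put
$$d=\inf\{t>s:\gamma(t)\in B\},\qquad c=\sup\{t<d:\gamma(t)\in A\}.$$
Since $A$ and $B$ are open and disjoint, $s<c\leq d$ and $\gamma([c,d])$ meets neither of them. Thus $\gamma([c,d])$ is a compact segment, possibly a point, in $\sigma\setminus\tau$.

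Surround it by an open rectangle $V\subset Q$, with sides parallel to the axes, that is disjoint from $\tau$. The segment $V\cap X$ meets $\sigma$ and avoids its endpoints, so it lies in $\sigma$. Hence $V\cap(A\cup B)=V\setminus X$, and each of the two halves of $V\setminus X$ lies in $A$ or in $B$. By the definition of $c$ and $d$, there are $a<c$ and $b>d$ such that
$$\gamma([a,b])\subset V,\qquad\gamma(a)\in A,\qquad\gamma(b)\in B.$$
The points $\gamma(a)$ and $\gamma(b)$ lie in different halves of $V\setminus X$, as claimed.

\smallskip
\emph{Step 2: closing the orbit.}

Let $R=[-\delta,\delta]\times[a,b]\subset Q$. By Step 1 and continuity, for small $\delta>0$ we have $H(R)\subset Q$ and, writing $H=(H_1,H_2)$ on $R$, the function $H_2$ is positive on one horizontal side of $R$ and negative on the other. As $n\to+\infty$, the functions
$$\Phi_1(x,y)=x-\lambda^nH_1(x,y),\qquad\Phi_2(x,y)=H_2(x,y)-\mu^{-n}y$$
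converge uniformly on $R$ to $x$ and to $H_2$. So for large $n$ the Poincar\'e--Miranda Theorem gives a common zero $z=(x,y)\in R$. The points
$$(\lambda^kH_1(z),\mu^kH_2(z))=(\lambda^kH_1(z),\mu^{k-n}y),\qquad 0\leq k\leq n,$$
all belong to $Q$, so by \eqref{linear} they are the iterates $G^k(H(z))$. The last one is $z$. Hence $T(G^{n+m}(z))=z$, that is, $G^{n+m}(z)=z+v$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $g=\tilde f^q+u$, with $u\in(2\ZZ)^2$, be the lift of $G$ to $\RR^2$ that fixes a lift of $p$. Applying Proposition \ref{periodic} to $v=(1,0)$ and $v=(0,1)$, we find $z_1,z_2\in\RR^2$, $N_1,N_2\geq1$ and $w_1,w_2\in\ZZ^2$ with
$$g^{N_i}(z_i)=z_i+w_i,\qquad w_1\equiv(1,0),\quad w_2\equiv(0,1)\pmod 2 .$$
The determinant of $(w_1,w_2)$ is odd, so the points $(0,0)$, $w_1/N_1$ and $w_2/N_2$ are not collinear. They belong to $\rho(g)$ by (R1). By (R3), $\rho(g)$ has non-empty interior, and by (R2) so does $\rho(\tilde f)$.
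\end{proof}

\section{Proof of the density of an invariant manifold}

We use the notation introduced at the beginning of Section 3, without any density assumption.

\begin{lem}\label{separate}
There are a compact segment $\sigma\subset X$ and a compact arc $\tau\subset W^u$ containing the endpoints of $\sigma$, such that $M\setminus(\sigma\cup\tau)$ is disconnected.
\end{lem}

\begin{proof}
Let $h\neq p$ be a transverse homoclinic point; after iterating it, we may assume that $h\in X$. Let $\sigma$ be the segment of $X$ from $p$ to $h$, and let $\tau$ be the arc of $W^u$ from $p$ to $G^2(h)$. The points $p,h,G(h),G^2(h)$ lie on $\sigma$ and cut $\tau$ into three arcs. By transversality none of these is contained in $\sigma$, so each contains an arc meeting $\sigma$ exactly at its two endpoints.

Attaching these three edges to $\sigma$ gives a finite graph $\Gamma$ with Euler characteristic $\chi(\Gamma)=1-3=-2$. If $M\setminus\Gamma$ has $r$ components, Euler's inequality $\chi(\Gamma)+r\geq\chi(M)=0$ gives $r\geq2$. The set $M\setminus(\sigma\cup\tau)$ is dense and contained in $M\setminus\Gamma$, so it is disconnected too.
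\end{proof}

\begin{lem}\label{dense}
At least one of $W^s$ and $W^u$ is dense in $M$.
\end{lem}

\begin{proof}
Suppose that the compact invariant set $\overline{W^s}\cup\overline{W^u}$ has empty interior. Its complement is then dense, connected by Proposition \ref{connected}, and contained in $M\setminus(\sigma\cup\tau)$. This contradicts Lemma \ref{separate}.

So one of $\overline{W^s}$ and $\overline{W^u}$, call it $C$, has non-empty interior. Its boundary $\partial C$ is compact, $G$-invariant and has empty interior. By Proposition \ref{connected}, the set
$$M\setminus\partial C=\inte C\sqcup(M\setminus C)$$
is connected. Therefore $C=M$.
\end{proof}

\section{Examples}

The examples of \cite[Section 5]{EGLL} show that no hypothesis of Theorem \ref{main} can be dropped. For each of them we point out the step that fails.

\begin{enumerate}[1)]
\item Without hypothesis (1) or (2). Rees' minimal homeomorphism of positive entropy (\cite{Re}) and the minimal translations have no periodic point, so there is no saddle to start from.

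\item Without hypothesis (3). The example has a horseshoe inside an invariant disk. The boundary of the disk disconnects the torus, so the conclusion of Proposition \ref{connected} fails.

\item Without hypothesis (4). The example has an invariant non-contractible circle. Its preimage consists of two parallel circles which disconnect $M$, so the same conclusion fails again.
\end{enumerate}

\end{document}
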